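\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}

\title[A Counting Argument for Paths and Even Cycles]{A Counting Argument for Multicolour Ramsey Numbers of Paths and Even Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use local averaging to bound the $r$-colour Ramsey numbers of long paths and even cycles. For fixed $r$ and even $n\to\infty$, we prove that
\[R_r(P_n)\le R_r(C_n)\le \Big(r-\frac78+O(r^{-1/2})+o(1)\Big)n.\]
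For large $r$, this improves upon the bound $(r-\frac12+o(1))n$ of Knierim and Su. The best known lower bound is $(r-1+o(1))n$, so the gap between the coefficients shrinks from $\frac12$ to about $\frac18$. We do not close this gap.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{$r$-colour Ramsey number} $R_r(H)$ is the least order of a complete graph in which every $r$-colouring of the edges contains a monochromatic copy of $H$. We write $P_n$ and $C_n$ for the path and the cycle on $n$ vertices. Throughout, $o(1)$ refers to $n\to\infty$ with $r$ fixed, and the constants implicit in $O(\cdot)$ are absolute.

For long odd cycles, $R_r(C_n)$ was determined exactly by Jenssen and Skokan \cite{JS}. For paths and even cycles, the coefficient of $n$ is known for two colours, where it is $\frac32$ (see \cite{GG} for paths), and for three colours, where it is $2$ \cite{BS,FL,GRSS}. Determining it for $r\ge4$ is a long-standing open problem. The best known lower bound is $(r-1+o(1))n$. It follows from a construction of Sun, Yang, Xu and Li \cite{SYXL}; see \cite{DJR} for the case of paths.

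In the other direction, the Erd\H{o}s-Gallai theorem \cite{EG} gives the coefficient $r$ for paths, and {\L}uczak, Simonovits and Skokan \cite{LSS} obtained the same coefficient for even cycles. S\'ark\"ozy \cite{Sar} lowered it to $r-\frac{r}{16r^3+1}$, Davies, Jenssen and Roberts \cite{DJR} to $r-\frac14$, and Knierim and Su \cite{KS} to $r-\frac12$. To our knowledge, the last bound has remained the best one for all $r\ge4$.

We replace $\frac12$ by a quantity tending to $\frac78$. A \textit{monochromatic connected matching} is a matching contained in one connected component of one colour class. The following statement about such matchings is our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $a>0$ with the following property. Let $r\ge2$, and put
\[\beta=r-\frac78+\frac{a}{\sqrt r}.\]
For every $\varepsilon>0$ there are $\delta>0$ and $n_0$ such that, for $n\ge n_0$, every $r$-edge-coloured graph $G$ with $v(G)>(1+\varepsilon)\beta n$ vertices and at least $(1-\delta)\binom{v(G)}{2}$ edges contains a monochromatic connected matching with at least $n/2$ edges.
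\end{theorem}

{\L}uczak's method \cite{Luc} converts connected matchings into long cycles, and gives the Ramsey bound.

\begin{corollary}\label{cor:cycles}
For every $r\ge2$ and even $n$,
\[R_r(C_n)\le\Big(r-\frac78+\frac{a}{\sqrt r}+o(1)\Big)n.\]
\end{corollary}

For paths, no assumption on the parity of $n$ is needed.

\begin{corollary}\label{cor:paths}
The bound of Corollary \ref{cor:cycles} holds for $R_r(P_n)$. In particular, if $r$ is sufficiently large and $n$ is sufficiently large in terms of $r$, then $R_r(P_n)\le(r-0.87)n$.
\end{corollary}

These results do not settle the problem: whether the true coefficient is $r-1$ remains open. We have not optimized $a$, and we claim an improvement upon \cite{KS} only for large $r$.

The plan of the proof resembles that of recent work of Gishboliner and Solymosi \cite{GS} on the Brown-Erd\H{o}s-S\'os problem. They average the degree sum $\sum_{x\in f}d(x)$ over the edges $f$ of a linear hypergraph, and confront the result with a lemma saying how much density a family of components can hold. To see the analogy for colourings, think of the monochromatic components as vertices and of the vertices of $G$ as hyperedges, as in F\"uredi's work \cite{Fur}. A suitably weighted degree sum at a vertex $u$ then measures how wastefully the components through $u$ cover the rest of the graph. We call this waste the \textit{excess} at $u$. Its average is small if $G$ is large, while our component lemma says that small excess requires many components.

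The component lemma of \cite{GS} is proved by ordering disjoint components by density. Our components overlap, so we need a different lemma, which we prove by counting positive eigenvalues as in the Graham-Pollak theorem \cite{GP}. The accounting of wasted pairs through the structure of graphs without large matchings builds on \cite{DJR,KS}.

\section{The Component Lemma}

Let $V$ be a finite set, and give each of its points the same weight $\mu>0$. From now on, $|Y|$ denotes the weight of a set $Y\subseteq V$, and $\#$ denotes cardinality. For a function $f\colon V\to\mathbb R$ and a symmetric $V\times V$ matrix $B$, we write
\[\int_Y f=\mu\sum_{u\in Y}f(u),\qquad \int f=\int_V f,\qquad B[f]=\mu^2\sum_{u,v\in V}B(u,v)f(u)f(v).\]
The indicator function of $Y$ is $\one_Y$, we abbreviate $\one=\one_V$, and $f\otimes g$ is the matrix with entries $f(u)g(v)$.

\begin{lemma}[Component Lemma]\label{lem:component}
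Let $E$ be a symmetric $V\times V$ matrix with non-negative entries, and let $e(u)=\mu\sum_vE(u,v)$. Let $A$ be a symmetric matrix such that $E-A$ is positive semidefinite.
\begin{enumerate}
\item[(a)] For every $f$, we have $A[f]\le\int ef^2$.
\item[(b)] Let $Y\subseteq V$ be such that $A(u,u)>0$ for all $u\in Y$. Suppose that there are $g$ subsets of $V$ such that $A[f]\le0$ whenever $f$ is supported on $Y$ and has integral zero over each of these subsets. Then $e>0$ on $Y$, and
\[\int_Y\frac{A(u,u)}{e(u)}\le g.\]
\end{enumerate}
\end{lemma}

\begin{proof}
The entries of $E$ are non-negative, so
\[A[f]\le E[f]\le\mu^2\sum_{u,v}E(u,v)\frac{f(u)^2+f(v)^2}{2}=\int ef^2.\]
This proves (a). For $u\in Y$ we have $E(u,u)\ge A(u,u)>0$, and hence $e(u)>0$. Define a $Y\times Y$ matrix by
\[B(u,v)=\frac{\mu A(u,v)}{\sqrt{e(u)e(v)}}.\]
If $f$ is supported on $Y$ and $z(u)=\sqrt{\mu e(u)}\,f(u)$, then $z^{\mathsf T}Bz=A[f]$ and $z^{\mathsf T}z=\int ef^2$. By (a), every eigenvalue of $B$ is at most $1$. The form $z^{\mathsf T}Bz$ is non-positive on a subspace of codimension at most $g$, so $B$ has at most $g$ positive eigenvalues. Therefore the trace of $B$ is at most $g$, which is the inequality in (b).
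\end{proof}

\begin{remark}
If $A=E$ is the adjacency matrix of a disjoint union of cliques with loops, then $e(u)$ is the weight of the clique containing $u$, and the integral in (b), taken over $V$, counts the components exactly.
\end{remark}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\varepsilon\le1$. Set $\delta=1/(10\beta^2)$, let $n$ be large, and suppose that $G$ has no monochromatic connected matching with at least $n/2$ edges. By passing to a densest induced subgraph of the appropriate order, we may assume that the vertex set $V$ has exactly $p=\lceil(1+\varepsilon)\beta n\rceil$ elements.

\medskip
\noindent\textit{Step 1: The structure of a component.}
By a \textit{component} we mean a connected component of one of the $r$ spanning monochromatic subgraphs, possibly a single vertex. Each colour thus partitions $V$. All sets attached to components below are counted with multiplicity, once for each component.

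Let $K$ be a component. By the Tutte-Berge formula \cite{LP}, there is a set $S_K\subseteq K$ such that
\[\#S_K+\sum_D\Big\lfloor\frac{\#D}{2}\Big\rfloor<\frac n2,\]
where $D$ runs over the connected components of $K-S_K$ in the colour of $K$. Let $Q_K$ be the union of those $D$ with at least $\sqrt n$ vertices, and let $I_K=K\setminus(S_K\cup Q_K)$. Then $2\#S_K+\#Q_K\le n+p/\sqrt n$. Give every vertex the weight $\mu=(n+p/\sqrt n)^{-1}$, and put $N=|V|$. We obtain
\begin{equation}\label{eq:size}
2|S_K|+|Q_K|\le1\quad\text{for every }K,\qquad N=(1+\varepsilon)\beta+o(1).
\end{equation}

Say that $K$ \textit{covers} an ordered pair $(u,v)\in K\times K$ if at least one of $u,v$ lies in $S_K$, or both lie in $Q_K$. A pair covered by no component is a diagonal pair, a non-edge, or an edge inside one of the small sets $D$. There are at most $p+\delta p^2+rp\sqrt n$ such pairs. If each pair has weight $\mu^2$, then for large $n$,
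\begin{equation}\label{eq:uncovered}
\text{the uncovered pairs have total weight at most }1.
\end{equation}
Using only \eqref{eq:uncovered} and the first part of \eqref{eq:size}, we will show that $N\le\beta$ for a suitable absolute constant $a$. This contradicts the second part of \eqref{eq:size}.

\medskip
\noindent\textit{Step 2: The average excess.}
For a component $K$, write $s=|S_K|$, $q=|Q_K|$ and $m=|I_K|$. Call $K$ \textit{wide} if $m\ge(1-2s)/4$, and \textit{narrow} otherwise. We attach to $K$ a matrix $M_K$ whose entries are non-negative, and are at least $1$ on the pairs covered by $K$.

If $K$ is wide, we call $S_K$ a \textit{core} and set
\[M_K=\one_{S_K}\otimes\one_K+\one_K\otimes\one_{S_K}+\one_{Q_K}\otimes\one_{Q_K}.\]
Since $q\le1-2s$, we have $|K|-M_K[\one]=(1-2s)|K|-q^2\ge(1-2s)(s+m)$. As $K$ is wide, it follows that
\begin{equation}\label{eq:wide}
M_K[\one]\le|K|-\tfrac14+s^2.
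\end{equation}

If $K$ is narrow, let $C_K=S_K\cup Q_K$ and $c_K=|C_K|$. Let $h=\sqrt{m/s}\,\one_{S_K}+\sqrt{s/m}\,\one_{I_K}$, with $h=0$ when $sm=0$, and set
\[M_K=\one_{C_K}\otimes\one_{C_K}+h\otimes h.\]
Here $s\le c_K\le1-s$ and $m<1/4$, so
\begin{equation}\label{eq:sm}
c_K(1-c_K)\ge s(1-s)\ge s/2\ge2sm.
\end{equation}
Also $M_K[\one]=c_K^2+4sm$, and so $|K|-M_K[\one]=c_K(1-c_K)-m(4s-1)$. The subtracted term is positive only if $s>1/4$. In that case it is at most $(1-2s)(4s-1)/4\le1/32$, whereas $c_K(1-c_K)\ge3/16$. In all cases,
\begin{equation}\label{eq:narrow}
M_K[\one]\le|K|-\tfrac12c_K(1-c_K).
\end{equation}

Let $U$ be the sum of $\frac12(\one_{\{u\}}+\one_{\{v\}})\otimes(\one_{\{u\}}+\one_{\{v\}})$ over all uncovered ordered pairs $(u,v)$. Then $U[\one]\le2$ by \eqref{eq:uncovered}, and every entry of $M=U+\sum_KM_K$ is at least $1$. Define
\[L=\sum_{K\text{ wide}}\big(\one_{S_K}\otimes\one_K+\one_K\otimes\one_{S_K}\big),\qquad F=\sum_{K\text{ wide}}\one_{S_K}\otimes\one_{S_K},\]
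and
\[E=M-F-\one\otimes\one,\qquad A=L-F-\one\otimes\one.\]
If $u$ and $v$ lie in exactly $j\ge1$ common cores, then $M(u,v)\ge2j\ge F(u,v)+1$. If they have no common core, then $F(u,v)=0$. Hence $E$ has non-negative entries. Moreover, $E-A=M-L$ is a sum of matrices of the form $f\otimes f$, so it is positive semidefinite.

The \textit{excess} at $u$ is $e(u)=\mu\sum_vE(u,v)$. Let $\Gamma$ be the number of wide components. Summing \eqref{eq:wide} and \eqref{eq:narrow}, and using $\sum_K|K|=rN$, we get
\begin{equation}\label{eq:budget}
\int e+\frac\Gamma4+\frac12\sum_{K\text{ narrow}}c_K(1-c_K)\le X,\qquad\text{where }X:=N(r-N)+2.
\end{equation}
In particular $X\ge0$, which gives $N\le r+1$. By increasing $a$, we may therefore assume that $r$ exceeds any given absolute constant. We may also assume that $N\ge r-1$, so that $X\le2N$. It now suffices to prove that
\begin{equation}\label{eq:goal}
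X\ge\tfrac78N-O(\sqrt N).
\end{equation}

\medskip
\noindent\textit{Step 3: Local inequalities.}
Let $\ell(u)$ be the number of cores containing $u$. Split $V$ into $V_0,V_1,V_2$ according as $\ell(u)=0$, $\ell(u)=1$ or $\ell(u)\ge2$. Note that $A(u,u)=\ell(u)-1$, and that $A[f]\le0$ whenever $f$ has integral zero over every core.

Let $\cC$ be the family of sets $C_K$ with $K$ narrow and $c_K\ge1/2$. Let $t(u)\le r$ be the number of members of $\cC$ containing $u$. By \eqref{eq:budget},
\begin{equation}\label{eq:cliques}
0\le\#\cC-\int t=\sum_{C\in\cC}(1-|C|)\le4X.
\end{equation}

We first bound $t(u)$ from below. Let $b(u)$ be the weight of the set of vertices $v$ such that $(u,v)$ is uncovered or lies in one of the following sets:
\begin{itemize}
\item $Q_K\times Q_K$, with $K$ wide;
\item $C_K\times C_K$, with $K$ narrow and $c_K<1/2$;
\item $(S_K\times I_K)\cup(I_K\times S_K)$, with $K$ narrow.
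\end{itemize}
By \eqref{eq:uncovered}, \eqref{eq:sm} and \eqref{eq:budget}, we have $\int b\le1+4X+2X+2X=O(N)$.

For $u\in V_1$, let $k(u)$ be the weight of the wide component whose core contains $u$. For $u\in V_0$, let $k(u)=0$. Consider the pairs $(u,v)$ not counted by $b(u)$. A component whose core contains $u$ covers such pairs for a set of $v$ of weight at most $k(u)$. For any other component $K\ni u$, this weight is at most $1$ if $u\in C_K\in\cC$, and at most $1/2$ otherwise. Thus $N\le k(u)+t(u)+\frac12(r-t(u))+b(u)$. Since $r\le N+1$, this gives
\begin{equation}\label{eq:degree}
t(u)\ge N-1-2k(u)-2b(u)\qquad\text{for all }u\in V_0\cup V_1.
\end{equation}

Next, apply Lemma \ref{lem:component}(b) to the matrix $A'=A+\sum_{C\in\cC}\one_C\otimes\one_C$ and the set $\{u:t(u)\ge2\}$. The matrix $E-A'$ is still positive semidefinite, and $A'(u,u)\ge t(u)-1$. Also, $A'[f]\le0$ whenever $f$ has integral zero over all cores and all members of $\cC$. By \eqref{eq:budget} and \eqref{eq:cliques},
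\[\int_{\{t\ge2\}}\frac{t-1}{e}\le\Gamma+\#\cC\le\int t+O(N).\]
Put $\tau(u)=\max\{t(u)-1,0\}/r\in[0,1]$, and define the \textit{corrected excess}
\[w=e+\frac43\Big(\frac\tau e-\tau\Big),\]
where $\tau/e$ is read as $0$ when $\tau=0$. Dividing the preceding inequality by $r$ shows that $\int w\le\int e+O(1)$. Hence \eqref{eq:budget} gives
\begin{equation}\label{eq:corrected}
X\ge\frac\Gamma4+\int w-O(1).
\end{equation}
We need three pointwise facts about $w$.
\begin{enumerate}
\item[(i)] $w\ge0.97\,\tau\ge0$.
\item[(ii)] If $w<7/8$, then $\tau<0.33$ and $e\le w$.
\item[(iii)] If $e>0$, then $w+\frac1{16e}\ge\frac12$.
\end{enumerate}
To verify them, write $y=4\tau/3$. The AM-GM inequality gives $w\ge2\sqrt y-y$. The right-hand side is concave in $\tau$. It equals $0$ at $\tau=0$, exceeds $0.88$ at $\tau=0.33$, and equals $4/\sqrt3-4/3>0.97$ at $\tau=1$. This proves (i) and the first claim of (ii). If $e>1$, then $w\ge e+\frac43(\frac1e-1)>0.97$, while if $e\le1$, then $w\ge e$. This proves the second claim of (ii). Finally, $w+\frac1{16e}\ge2\sqrt{y+1/16}-y$, and this is at least $\frac12$ for $0\le y\le3$.

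\medskip
\noindent\textit{Step 4: The case $|V_0|\ge10\sqrt N$.}
By \eqref{eq:degree},
\[\sum_{C\in\cC}|C\cap V_0|=\int_{V_0}t\ge|V_0|N-O(N)=\big(1-O(N^{-1/2})\big)|V_0|N.\]
Since $F$ vanishes on $V_0\times V_0$, we also have
\[\sum_{C\in\cC}|C\cap V_0|^2\le M[\one_{V_0}]\le|V_0|^2+\int e\le|V_0|^2+2N\le1.02\,|V_0|^2.\]
The Cauchy-Schwarz inequality now gives $\#\cC\ge(1-O(N^{-1/2}))N^2/1.02$. By \eqref{eq:cliques}, it follows that $\int\tau\ge0.97N$ when $r$ is large. Then \eqref{eq:corrected} and (i) yield $X\ge0.94N-O(1)$, which implies \eqref{eq:goal}.

\medskip
\noindent\textit{Step 5: The case $|V_0|<10\sqrt N$.}
The set $Z=\{u:b(u)>\sqrt N\}$ has weight $O(\sqrt N)$. Call a vertex $u\in V_1\setminus Z$ \textit{cheap} if $w(u)<7/8$. By (ii), a cheap vertex has $t(u)<0.33r+1$. So \eqref{eq:degree} gives
\[2k(u)>N-0.33r-2-2\sqrt N>\tfrac23N\]
when $r$ is large. Components of the same colour are disjoint, so at most two cores of each colour contain cheap vertices.

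Fix a colour $i$. Let $Y_i$ and $Y_i'$ be the sets of cheap vertices in these two cores, where a missing core gives the empty set. Write $x_i=|Y_i|$ and $y_i=|Y_i'|$, labelled so that $\frac12\ge x_i\ge y_i\ge0$. Every cheap vertex lies in exactly one core. Consequently, $A=0$ on $Y_i\times Y_i$ and on $Y_i'\times Y_i'$, and $A=-1$ on $Y_i\times Y_i'$. Applying Lemma \ref{lem:component}(a) to $f=\one_{Y_i}-\one_{Y_i'}$ and using (ii), we obtain
\[2x_iy_i=A[f]\le\int_{Y_i\cup Y_i'}e\le\int_{Y_i\cup Y_i'}w.\]
The vertices of $V_1\setminus Z$ that are not cheap have $w\ge7/8$, and $w\ge0$ everywhere. Therefore
\begin{equation}\label{eq:single}
\int_{V_1}w\ge\frac78|V_1|-\sum_{i=1}^r\Big(\frac78(x_i+y_i)-2x_iy_i\Big)-O(\sqrt N).
\end{equation}

We turn to $V_2$. Let $T$ be the set of colours $i$ with $x_i>3/8$. Obtain $Y$ from $V_2$ by deleting, for each $i\in T$, the core that contains $Y_i$. As $Y_i$ is disjoint from $V_2$,
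\[|Y|\ge|V_2|-\sum_{i\in T}\Big(\frac12-x_i\Big).\]
At most $\Gamma-\#T$ cores meet $Y$, and $A(u,u)\ge1$ on $Y$. So Lemma \ref{lem:component}(b) gives $\int_Y1/e\le\Gamma-\#T$. Together with (iii), this shows that
\begin{equation}\label{eq:multiple}
\frac\Gamma{16}+\int_{V_2}w\ge\frac{\#T}{16}+\int_Y\Big(w+\frac1{16e}\Big)\ge\frac12|V_2|+\frac12\sum_{i\in T}\Big(x_i-\frac38\Big).
\end{equation}
Finally, each core has weight at most $1/2$, and hence
\begin{equation}\label{eq:cores}
\frac{3\Gamma}{16}\ge\frac38\int\ell\ge\frac38|V_1|+\frac34|V_2|.
\end{equation}

Add \eqref{eq:single}, \eqref{eq:multiple} and \eqref{eq:cores}, and substitute into \eqref{eq:corrected}. Since $|V_1|+|V_2|=N-O(\sqrt N)$, the result is
\[X\ge\frac54N-\sum_{i=1}^r\phi(x_i,y_i)-O(\sqrt N),\]
where
\[\phi(x,y)=\frac78(x+y)-2xy-\frac12\max\Big\{x-\frac38,\,0\Big\}.\]
We claim that $\phi(x,y)\le3/8$ for $0\le y\le x\le1/2$. The function is affine in $y$, so it is enough to check $y=0$ and $y=x$. The function $\phi(x,0)$ is increasing, and $\phi(\frac12,0)=\frac38$. The function $\phi(x,x)$ increases on $[0,\frac38]$ and decreases on $[\frac38,\frac12]$, and $\phi(\frac38,\frac38)=\frac38$. This proves the claim. As $r\le N+1$, we conclude that
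\[X\ge\frac54N-\frac38r-O(\sqrt N)\ge\frac78N-O(\sqrt N).\]
Thus \eqref{eq:goal} holds in both cases. Dividing it by $N$ gives $N\le r-\frac78+O(r^{-1/2})$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:cycles} and \ref{cor:paths}]
We use the following consequence of the regularity lemma, due to Figaj and {\L}uczak \cite{FL}; see \cite{DJR,LSS} for this formulation. Fix $r$ and $\beta>0$. Suppose that for every $\varepsilon>0$ there are $\delta>0$ and $n_0$ such that, for all even $n>n_0$, every $r$-edge-coloured graph $G$ with $v(G)>(1+\varepsilon)\beta n$ and at least $(1-\delta)\binom{v(G)}2$ edges has a monochromatic connected matching with $n/2$ edges. Then $R_r(C_n)\le(\beta+o(1))n$ for even $n$.

Theorem \ref{thm:main} supplies this hypothesis, so Corollary \ref{cor:cycles} follows. The path $P_n$ is contained in an even cycle on $n$ or $n+1$ vertices, which gives the first part of Corollary \ref{cor:paths}. For the second part, take $r$ so large that $a/\sqrt r<0.004$.
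\end{proof}

\end{document}
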